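\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\pp}{\mathbf P^2}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Geo}{\mathrm{Geo}_{LP}}
\newcommand{\TR}{\mathrm{TR}}
\newcommand{\MM}{\mathfrak M}
\newcommand{\PP}{\mathcal P}
\newcommand{\lw}{L^{\mathrm{last}}_w}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}

\title{A short proof of the Li--Zhao theorems on wall-crossing on the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Zhao gave a numerical criterion for the actual Bridgeland walls of a moduli space of sheaves on the projective plane. They also located the last wall, and showed that wall-crossing runs the minimal model program through smooth irreducible models. We derive these results from one inequality for the Euler form on a wall. The proof needs no induction on the discriminant, no construction of stable extensions and no continued fractions.
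\end{abstract}

\section*{Introduction}

Arcara, Bertram, Coskun and Huizenga \cite{ABCH} proposed to find the birational models of moduli spaces of sheaves on $\pp$ among moduli spaces of Bridgeland stable objects. After the work in \cite{BMW,CHW,Wo}, this program was completed by Li and Zhao \cite{LZ}. We give a short proof of their main theorem, the criterion for actual walls, and of their theorems on the last wall and on the minimal model program.\\

\textbf{The statements.} A geometric stability condition on $\pp$ is represented by a point $\sigma=(s,q)$ in an open region $\Geo$ of the $(\ch_1/\ch_0,\ch_2/\ch_0)$-plane. This region contains $U=\{q>s^2/2\}$, and the potential walls for a class $w$ are the lines through its point. We call $w$ \emph{ordinary} if it is not inside the Le Potier cone (Section \ref{sec:review}). Duality reduces negative rank to positive rank, so we mostly assume $\ch_0(w)\geq0$.

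The first theorem says when stable objects exist. The line $\lw$ is given in Definition \ref{def:last}.

\begin{theorem}[Theorem \ref{thm:last}; cf.\ {\cite[Lemma 3.12, Theorem 3.14]{LZ}}]\label{A}
Let $w$ be ordinary with $\ch_0(w)\geq0$, and let $\sigma\in U$ be to the left of $w$. A $\sigma$-stable object of class $w$ exists if and only if $\sigma$ is above $\lw$. A $\sigma$-semistable one exists if and only if $\sigma$ is on or above $\lw$.
\end{theorem}

The second describes the moduli spaces. A wall is \emph{actual} if the morphism from one of the two adjacent moduli spaces to the moduli space on the wall contracts a curve.

\begin{theorem}[Theorems \ref{thm:irr}, \ref{thm:mmp}; cf.\ {\cite[Theorems 0.2, 2.19, 2.24]{LZ}}]\label{B}
Let $w$ be primitive. The non-empty moduli spaces of class $w$ for generic geometric stability conditions are smooth, irreducible and birational to one another. If $w$ is ordinary with $\ch_0(w)\geq0$, the actual walls correspond bijectively to the walls between Mori chambers on the primitive side of the effective cone of the Gieseker moduli space. Wall-crossing runs the entire minimal model program on that side.
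\end{theorem}

The third is the criterion. The triangles $\TR_{wE}$ are given in Definition \ref{def:tr}.

\begin{theorem}[Theorem \ref{thm:actual}; cf.\ {\cite[Theorems 0.4, 3.16]{LZ}}]\label{C}
Let $w$ and $\sigma$ be as in Theorem \ref{A}, with $\sigma$ above $\lw$. The line through $\sigma$ and $w$ is an actual wall if and only if $w=v+u$, where $v$ has positive rank and lies strictly between $\sigma$ and $w$, $\operatorname{Im}Z_\sigma(u)>0$, each of $u,v$ is ordinary or a multiple of an exceptional class, and neither lies in a triangle $\TR_{wE}$.
\end{theorem}

\textbf{The method.} A line meeting $U$ cuts a chord from the parabola $\chi(v,v)=0$. Let $\omega$ be its horizontal length. In suitable coordinates $x,y$, the Euler form on the classes of this line is
\[2\omega\,\chi(u,v)=-(\omega+3)\,x(u)y(v)-(\omega-3)\,y(u)x(v).\]
We deduce that above the last wall, $\chi(a,b)<0$ for \emph{every} decomposition $w=a+b$ into classes of semistable objects of the same phase. Extensions of such objects have codimension at least $-\chi(a,b)$ in the stack of semistable objects, so stable objects are dense in it. Therefore the moduli space survives the wall. Moreover every direct sum is a limit of stable objects, so every decomposition into non-proportional classes gives an actual wall.

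In \cite{LZ}, the corresponding steps construct stable extensions, by induction on the discriminant and a case analysis of the exceptional classes on the wall. The inequality replaces those constructions. We also do without the quiver regions of general exceptional triples. Finally, the definition of $\lw$ depends on a theorem of \cite{CHW}, proved there through continued fractions and quoted in \cite{LZ}. Lemma \ref{lem:Ew} proves it by observing that a non-zero integer cannot tend to $0$.

We quote the classical theory of sheaves on $\pp$ and the standard foundations of stability conditions and their moduli. These are listed in Sections \ref{sec:review}, \ref{sec:geo} and \ref{sec:moduli}. No result of \cite{LZ} is assumed.\\

\textbf{Related Work.} The three theorems, the planar picture and the role of the threshold $\omega=3$ are in \cite{LZ}. The last wall was found earlier in \cite{CHW,Wo}. Lemma \ref{lem:ext} is due to Li and Zhao; we prove it by Mozgovoy's method of following phases along a deformation \cite{Mo}. The estimate in Proposition \ref{prop:up} is that of \cite[Proposition 2.18]{LZ}, written for stacks.

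Proving existence by bounding unstable strata goes back to Dr\'ezet and Le Potier \cite{DP}. The use of the rank two lattice of a wall is modelled on \cite{BM2}. The inequalities (\ref{eq:H}) are those in the criterion of Le Bruyn and Procesi for simple quiver representations \cite{LBP}, and Lemma \ref{lem:window} uses Faltings' idea that orthogonality forces semistability. The same walls are studied through scattering diagrams in \cite{Bo,GR}.

The chambers of Theorem \ref{B} are called stable base locus chambers in \cite{LZ}. The proof there identifies them by their birational models, that is, as Mori chambers, and the result is reported in this form in \cite[Section 6]{Hu}. We use the same meaning, and we also compute the stable base loci. Whether the base locus grows \emph{as a set} at each actual wall is a separate question, raised in \cite{BMW}. Neither the argument of \cite{LZ} nor ours addresses it.\\

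\textbf{Organization.} Section \ref{sec1} fixes notation and computes the Euler form on a wall. Section \ref{sec2} proves smoothness and irreducibility. Section \ref{sec3} proves the inequality and applies it to the last wall, the minimal model program and the criterion.

\section{Stability conditions on $\mathrm D^b(\pp)$}\label{sec1}

We recall the classical results in Sections \ref{sec:review} and \ref{sec:geo}. We then study the classes on a potential wall, and find a region where an exceptional bundle is stable. We work over $\mathbb C$. The words ``above'' and ``below'' are always strict.

\subsection{Review and notation: exceptional bundles and the Le Potier curve}\label{sec:review}

A class $v\in\mathrm K(\pp)$ is written $(r,c,d)=(\ch_0,\ch_1,\ch_2)$. Its slope is $\mu(v)=c/r$, and we also write $v$ for the point $(c/r,d/r)$ of the $(s,q)$-plane. If $r=0<c$, then $\mu(v)=+\infty$, and the point is at infinity on the lines of slope $d/c$. Put $\Delta=s^2/2-q$ and $\langle u,v\rangle=r(u)c(v)-c(u)r(v)$. Riemann--Roch gives
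\begin{equation}\label{eq:RR}
\chi(v,v)=r^2+2rd-c^2,\qquad \chi(u,v)-\chi(v,u)=3\langle u,v\rangle .
\end{equation}
For $r\neq0$ the first expression is $r^2(1-2\Delta)$.

An exceptional bundle $E$ is slope stable and has $\chi(E,E)=1$. We write $e$, $r_E$, $\mu_E$ for its class, rank and slope. Let $x_E\in(0,\frac12)$ be the smaller root of
\[h_E(t)=t^2-3t+r_E^{-2},\]
and let $I_E=(\mu_E-x_E,\mu_E+x_E)$. Let $E^\perp$ be the line $\chi(E,-)=0$. It has slope $\mu_E-\frac32$ and passes at distance $r_E^{-2}$ below both $e$ and $e(-3)$. It meets the parabola $\Delta=\frac12$ over $\mu_E-3+x_E$ and $\mu_E-x_E$. A class $v$ of positive rank is above $E^\perp$ exactly when $\chi(E,v)>0$. By Serre duality, $\chi(v,E)=\chi(E(3),v)$. The \emph{window} of $E$ is
\[W_E=\{(s,q)\text{ above }E^\perp\ :\ \mu_E-3<s<\mu_E\}.\]

The Le Potier curve $C_{LP}$ is the graph that agrees over each $I_E$ with $E^\perp$ for $s\leq\mu_E$ and with $E(3)^\perp$ for $s\geq\mu_E$, and with $\Delta=\frac12$ elsewhere. A class is \emph{ordinary} if $r\neq0$ and it is on or below $C_{LP}$, or if $r=0<c$. It is \emph{semi-exceptional} if it is a non-zero multiple of some $e$. We use the following facts \cite{DP,Dr1,LP1,LP2}; see also the summary in \cite[Section 2]{CHW}.
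\begin{itemize}
\item[(E1)] The intervals $I_E$ are disjoint and cover $\mathbb Q$. Over them, $\frac12<\Delta\leq1$ on $C_{LP}$; hence $\chi(v,v)<0$ for ordinary $v$. No window meets $C_{LP}$ or contains an exceptional point.
\item[(E2)] Exceptional bundles are indexed by the dyadic numbers in order of slope, with $\mathcal O(n)$ indexed by $n$. If $E,E'$ have indices $p/2^n,(p+1)/2^n$, then $\chi(E',E)=0$. The denominator of $\mu_E$ is $r_E$.
\item[(E3)] Let $r>0$ or $r=0<c$. Gieseker stable sheaves of class $v$ exist if and only if $v$ is exceptional or ordinary, and their moduli space is irreducible.
\end{itemize}

\subsection{Geometric stability conditions}\label{sec:geo}

Let $\Geo$ be the region above $C_{LP}$, with the closed vertical segments from the exceptional points down to $C_{LP}$ removed. It is open, is preserved by moving upwards, and contains $U=\{\Delta<0\}$ and all windows. A point $\sigma=(s,q)\in\Geo$ defines a stability condition. Its heart $\Coh^s$ is the tilt of $\Coh(\pp)$ at slope $s$, and its central charge is
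\[Z_\sigma=-(d-qr)+(s+i)(c-sr).\]
These stability conditions vary continuously and have the support property. Up to the $\widetilde{\mathrm{GL}}{}^+_2(\mathbb R)$-action they are all the geometric ones \cite{Br,BM1,Li}. For $\sigma\in U$, stable objects satisfy $2rd\leq c^2$ \cite[Section 6]{MS}.

The functor $R\mathcal Hom(-,\mathcal O)[1]$ sends the class $(r,c,d)$ to $(-r,c,-d)$. It preserves geometric stability conditions, so it exchanges the (semi)stable objects with phase in $(0,1)$ for $(s,q)$ and for $(-s,q)$. We call this symmetry \emph{duality}. It exchanges $W_E$ and $W_{E^\vee(3)}$.

\subsection{Potential walls and the Euler form}

Let $L$ be the line $q=ms+m'$, and put $f_L=d-mc-m'r$. A class is \emph{on} $L$ if $f_L$ vanishes on it. For $\sigma\in L$, such a class has $Z_\sigma=(c-sr)(s-m+i)$. So the objects of $\Coh^s$ with class on $L$ share one phase, and an object of $\Coh^s$ has larger phase exactly when $f_L>0$.

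\begin{lemma}\label{lem:slide}
Let $J$ be a connected component of $L\cap\Geo$. The $\sigma$-(semi)stable objects of $\Coh^s$ with class on $L$ do not depend on $\sigma\in J$. Their points do not lie in $J$.
\end{lemma}
\begin{proof}
Being stable and being unstable are open conditions on $\sigma\in J$. So is being strictly semistable, because the stable factors have classes on $L$ and keep equal phases. The central charge of a semistable object never vanishes, so its phase stays in $(0,1)$ and its point is not in $J$.
\end{proof}

Suppose that $L$ meets $U$. For $\sigma\in L\cap U$ these semistable objects form a finite length abelian category $\PP_L$, whose simple objects are the stable ones. The class of a non-zero object of $\PP_L$ is called \emph{effective}. The line $L$ meets $\Delta=\frac12$ over two numbers $\alpha<\beta$. We call $(\alpha,\beta)$ its \emph{chord} and $\omega=\beta-\alpha$ its \emph{width}. Over $s$, the height of $L$ above that parabola is $\frac12(s-\alpha)(\beta-s)$. In particular a line meets $U$ exactly when $\omega>2$.

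\begin{lemma}\label{lem:form}
Put $x=c-\beta r$ and $y=c-\alpha r$. For classes $u,v$ on $L$,
\begin{equation}\label{eq:form}
2\omega\,\chi(u,v)=-(\omega+3)\,x(u)y(v)-(\omega-3)\,y(u)x(v).
\end{equation}
An effective class $v$ has $x>0$ or $y>0$. If $\chi(v,v)\leq0$, it has $x,y\geq0$. If $\chi(v,v)>0$, it has $x<0<y$ when $r>0$, and $y<0<x$ when $r<0$.
\end{lemma}
\begin{proof}
On $L$ we have $2d=(\alpha+\beta)c-(\alpha\beta+1)r$. Hence
\[\chi(v,v)=-x(v)y(v),\qquad \omega\langle u,v\rangle=y(u)x(v)-x(u)y(v),\]
and (\ref{eq:form}) follows from (\ref{eq:RR}). The signs follow because $c-sr>0$ is a convex combination of $x$ and $y$, and $y-x=\omega r$.
\end{proof}

\subsection{The window of an exceptional bundle}

\begin{lemma}\label{lem:window}
Let $\sigma\in\Geo$ be on or above $E^\perp$, with $\mu_E-3<s<\mu_E$. Then $E$ and $E(-3)[1]$ are $\sigma$-stable. Let $F\in\Coh^s$ be $\sigma$-semistable, with class on a non-vertical line $L$ through $\sigma$.
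\begin{enumerate}
\item If $L$ passes below $e$, then $\chi(E,F)\leq0$.
\item If $L$ passes below $e(-3)$, then $\chi(E,F)\geq0$.
\item If $L$ passes below both, then $\RHom(E,F)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both $E$ and $E(-3)[1]$ lie in $\Coh^s$. By Serre duality, every $A\in\Coh^s$ has $\Ext^i(E,A)=0$ for $i\neq0,1$, and $\Ext^1(E,A)=\Hom(A,E(-3)[1])^*$.

Let $A$ be a proper non-zero subobject of $E$. Since $\Hom(E,E)=\mathbb C$, we have $\Hom(E,A)=0$, so $\chi(E,A)\leq0$. Also $A$ is a sheaf, an extension of a subsheaf of $E$ by $H^{-1}(E/A)$, so $r(A)>0$ and $s<\mu(A)\leq\mu_E$. Its point is on or below $E^\perp$, hence below the segment from $\sigma$ to $e$. So $A$ has smaller phase than $E$. Thus $E$ is stable, and $E(-3)[1]$ is stable by duality. Comparing phases gives $\Hom(E,F)=0$ in case 1 and $\Hom(F,E(-3)[1])=0$ in case 2.
\end{proof}

Let $\sigma_E$ be the point of $E^\perp$ over $\mu_E-\frac32$. It lies in $U$, since $E^\perp$ has width $3-2x_E>2$. We say that $L$ \emph{covers} $E$ if it passes above $\sigma_E$. Lemma \ref{lem:window} then applies to every object of $\PP_L$. A line covers $E$ whenever its chord properly contains that of $E^\perp$.

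\section{Wall-crossing and irreducibility}\label{sec2}

After recalling the moduli spaces, we show that $\PP_L$ has no higher extensions. This turns codimensions into values of the Euler form, and irreducibility follows.

\subsection{The moduli spaces}\label{sec:moduli}

Let $w$ have $r>0$ or $r=0<c$, with its point outside $U$. The \emph{pencil} of $w$ consists of the lines through $w$ that meet $U$ to the left of $w$. We order lines through $w$ by their height on that side. Higher lines of the pencil have larger width. We use the following standard facts.
\begin{itemize}
\item[(M1)] Stability is open in families \cite{To,PT}. The objects of $\PP_L$ of class $w$ form a stack $\MM_L(w)=[X/G]$, where $X$ is a King semistable locus for the Beilinson quiver with relations. The GIT quotient $M_L(w)$ is projective and classifies objects up to their stable factors. A rational linear form $f=\chi(V,-)$ with $f(w)=0$ gives a $\mathbb Q$-line bundle $\lambda(f)=\det\RHom(V,\mathcal F)^{-1}$ on the base of any family $\mathcal F$ of class $w$. For rational $L$ the GIT linearization is $\lambda_L=\lambda(f_L)$, and nearby lines through $w$ give nearby linearizations. See \cite{Ki}, \cite[Sections 7, 8]{ABCH} and \cite[Section 4]{BMW}.
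\item[(M2)] Above any line of the pencil, (semi)stability for $w$ changes at only finitely many lines, and for high lines it is Gieseker (semi)stability. Let $L_+$ and $L_-$ be lines just above and just below $L$. An object is semistable on $L_\pm$ if and only if it lies in $\PP_L$ and the class $a$ of each proper non-zero subobject in $\PP_L$ satisfies $\pm\langle w,a\rangle\leq0$. It is stable if and only if these inequalities are strict. See \cite[Sections 9, 14]{Br} and \cite[Section 6]{MS}.
\item[(M3)] Let $w$ be primitive and ordinary, with Gieseker moduli space $M$. The classes $\lambda(f)$ span $\mathrm{Pic}(M)_{\mathbb R}=N^1(M)$, which has dimension $1$ if $w$ is on $C_{LP}$ \cite{Dr2,LP1,LP2}.
\end{itemize}
We write $\MM^s_L(w)$ for the stable locus, and omit $w$ when it is fixed. The inclusions $\MM_{L_\pm}\subset\MM_L$ induce morphisms $\pi_\pm\colon M_{L_\pm}\to M_L$.

\subsection{Vanishing of $\Ext^2$}

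\begin{lemma}\label{lem:ext}
For $A,B\in\PP_L$ we have $\Ext^i(B,A)=0$ unless $i=0,1$.
\end{lemma}
\begin{proof}
Fix $\sigma=(s,q)\in L\cap U$, and put $\rho=q-s^2/2>0$ and $\sigma_t=(s+t,\rho+(s+t)^2/2)$. Write $(r,c_t,d_t)=e^{-(s+t)H}\ch$, where $H$ is the class of a line. The central charge of $\sigma_t$ is $Z=-d_t+\rho r+ic_t$, and its derivative is $\dot Z=c_t-ir$. A $\sigma_t$-stable object has $2rd_t\leq c_t^2$, so
\[\operatorname{Im}(\dot Z\,\overline Z)=-c_t^2+rd_t-\rho r^2\leq-\tfrac12c_t^2-\rho r^2 .\]
Its phase is therefore non-increasing in $t$, and strictly decreasing if $c_t\neq0$.

Let $\phi^+(t)$ be the largest $\sigma_t$-phase of $B$, a continuous function of $t$. The finitely many $\sigma_t$-stable factors of $B$ remain stable near $t$. Hence $\phi^+(t')\leq\phi^+(t)$ for $t'$ slightly larger than $t$, with strict inequality when $t=0$. So $\phi^+(3)<\phi^+(0)$. The $\sigma_3$-phases of $B$ are the $\sigma$-phases of $B(-3)$, so all of these are smaller than the phase of $A$. Thus $\Ext^i(B,A)=\Hom(A,B(-3)[2-i])^*=0$ for $i\geq2$. Negative degrees vanish in any heart.
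\end{proof}

\begin{cor}\label{cor:dim}
\begin{enumerate}
\item Stable objects $S,T\in\PP_L$ satisfy $\chi(S,T)\leq0$, unless $S\cong T$ and $\chi(S,S)=1$.
\item The stack $\MM_L(w)$ is smooth of pure dimension $-\chi(w,w)$.
\item If $w=a+b$, the objects having a subobject of class $a$ in $\PP_L$ form a locus of codimension at least $-\chi(a,b)$ in $\MM_L(w)$.
\end{enumerate}
\end{cor}
\begin{proof}
The first two parts are immediate. The stack of sequences $0\to A\to F\to B\to0$ maps to $\MM_L(a)\times\MM_L(b)$ with fibres $[\Ext^1(B,A)/\Hom(B,A)]$. Its dimension is
\[-\chi(a,a)-\chi(b,b)-\chi(b,a)=-\chi(w,w)+\chi(a,b),\]
and its map to $\MM_L(w)$ is representable.
\end{proof}

By the support property, only finitely many pairs $(a,b)$ occur in part 3.

\subsection{Smoothness and irreducibility}

\begin{prop}\label{prop:up}
Let $L$ be in the pencil of $w$. A dense open subset of $\MM^s_L(w)$ consists of Gieseker stable sheaves that are stable on every higher line.
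\end{prop}
\begin{proof}
By (M2), it suffices to show that $\MM^s_L$ is dense in $\MM^s_{L_-}$ for every $L$. An object $F$ of the complement is an extension $0\to A\to F\to B\to0$ in $\PP_L$ with $\langle b,a\rangle=\langle w,a\rangle>0$. Since $\Hom(F,F)=\mathbb C$, we have $\Hom(B,A)=0$, so $\chi(b,a)\leq0$. Then $\chi(a,b)\leq-3$ by (\ref{eq:RR}), and the complement has codimension at least $3$.
\end{proof}

By (E3) and duality, the class of a stable object of $\PP_L$ is therefore ordinary or of the form $\pm e$. The next lemma is needed only to extend Theorem \ref{thm:irr} from $U$ to $\Geo$.

\begin{lemma}\label{lem:geo}
Let $\sigma\in\Geo$, and let $F\in\Coh^s$ be $\sigma$-stable of class $w$, with $r\geq0$ and $c-sr>0$. Then $F$ is stable at some point of $U$ to the left of $w$.
\end{lemma}
\begin{proof}
Let $L$ be the line through $\sigma$ and $w$. After moving $\sigma$ slightly, $L$ contains no exceptional point except possibly $w$, and meets $\Delta=\frac12$ only over the dense open set $\bigcup I_E$. Follow $L$ from $\sigma$ to the right, and let $z$ be the first point outside $\Geo$. By Lemma \ref{lem:slide}, $z$ is not beyond $w$.

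Suppose $z=w$, and raise $\sigma$ vertically. The open segment from $\sigma$ to $w$ stays in $\Geo$. If $F$ became strictly semistable, its stable factors would not all be proportional to $w$, so one of them would lie on this segment. This contradicts Lemma \ref{lem:slide}. So $F$ is still stable when $\sigma$ reaches $U$.

Otherwise $z$ lies over some $I_E$. By Lemma \ref{lem:slide}, it suffices to show that $L$ covers $E$ and stays in $\Geo$ over $[\mu_E-\frac32,s(z))$.

If $s(z)\leq\mu_E$, then $L$ is in $W_E$ just to the left of $z$. Either $z\in E^\perp$, or $L$ passes below $e$ and $\chi(E,w)\leq0$ by Lemma \ref{lem:window}. In both cases the slope of $L$ is at most that of $E^\perp$. So $L$ stays in $W_E$ as required.

If $s(z)>\mu_E$, then $L$ crosses $E(3)^\perp$ downwards at $z$, so $\chi(E(3),w)<0$. By Lemma \ref{lem:window} for $E(3)$, the line $L$ passes above $e$. Hence
\[(\mu_E-\alpha)(\beta-\mu_E)>r_E^{-2}=(3-x_E)x_E,\qquad 0<\beta-\mu_E<s(z)-\mu_E<x_E .\]
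So $\mu_E-\alpha>3-x_E$, and $L$ covers $E$. Going left from $z$, it runs through $W_{E(3)}$, above $e$, and through $W_E$.
\end{proof}

\begin{theorem}\label{thm:irr}
Let $w$ be primitive. For generic $\sigma\in\Geo$, the moduli space of $\sigma$-semistable objects of class $w$ in $\Coh^s$ is smooth and irreducible if it is non-empty. Any two non-empty such spaces are birational.
\end{theorem}
\begin{proof}
For $w=(0,0,1)$ the space is $\pp$ \cite[Lemma 10.1]{Br}. Otherwise $c-sr>0$ and all semistable objects are stable, since $\sigma$ is generic. By duality we may assume $r\geq0$. Lemma \ref{lem:geo} covers the moduli space by open subsets of the spaces $\MM^s_L(w)$. So it is smooth by Corollary \ref{cor:dim}, and Gieseker stable sheaves are dense in it by Proposition \ref{prop:up}. Now apply (E3).
\end{proof}

\section{The last wall and the criterion for actual walls}\label{sec3}

Section \ref{sec:key} proves the main inequality. The three later subsections deduce Theorem \ref{A}, the rest of Theorem \ref{B}, and Theorem \ref{C}.

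\subsection{The main inequality}\label{sec:key}

In this subsection, $L$ is a line of width $\omega>3$.

\begin{lemma}\label{lem:exc}
If $e$ lies on $L$, then $E$ or $E[1]$ is a stable object of $\PP_L$. There is at most one such $E$ on each side of $L\cap U$.
\end{lemma}
\begin{proof}
By duality, assume that $e$ is on the right. The numbers $\mu_E-\alpha>\beta-\mu_E$ have product $(3-x_E)x_E$ and sum greater than $3$. So $\mu_E-\alpha>3-x_E$ and $\beta>\mu_E$. Hence $L$ covers $E$, and $E$ is stable by Lemma \ref{lem:window}. Two such bundles both have $x<0<y$, so their Euler pairing is positive by (\ref{eq:form}). They are isomorphic by Corollary \ref{cor:dim}.
\end{proof}

Let $\eps$ and $\eps'$ be the classes of these stable objects, of positive and negative rank respectively. Either may be absent, and conditions on it are then void. All other stable classes have $x,y>0$, so $\eps$ and $\eps'$ are extremal:
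\[\langle\eps,v\rangle\geq0\quad\text{and}\quad\langle v,\eps'\rangle\geq0\quad\text{for every effective }v.\]
Call an effective class $w$ \emph{good} if $\chi(\eps,w)\leq0$ and $\chi(w,\eps')\leq0$.

\begin{prop}\label{prop:key}
If $w$ is good and $w=a+b$ with $a,b$ effective, then $\chi(a,b)<0$. Hence $\MM^s_L(w)$ is dense in $\MM_L(w)$, and $w$ is ordinary.
\end{prop}
\begin{proof}
We claim that
\begin{equation}\label{eq:H}
\chi(v,w)\leq0\quad\text{and}\quad\chi(w,v)\leq0\quad\text{for every effective }v.
\end{equation}
It suffices to consider classes $v$ of stable objects. For ordinary $v$, apply Corollary \ref{cor:dim}(1) to the stable factors of an object of class $w$. For $\eps$ and $\eps'$, use goodness, extremality and (\ref{eq:RR}).

By (\ref{eq:H}), $\chi(w,w)\leq0$. If equality held, each stable factor $v$ would have $\chi(v,w)=\chi(w,v)=0$. It would be proportional to $w$, and no stable class has $\chi(v,v)=0$. So $\chi(w,w)<0$, and $x(w),y(w)>0$.

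Now suppose $\chi(a,b)\geq0$. Then
\[\chi(a,a)=\chi(a,w)-\chi(a,b)\leq0,\qquad\chi(b,b)=\chi(w,b)-\chi(a,b)\leq0 .\]
So $a$ and $b$ lie in the quadrant $x,y\geq0$, and they are not on the same axis. Formula (\ref{eq:form}) gives $\chi(a,b)<0$, a contradiction. The remaining assertions follow from Corollary \ref{cor:dim}(3) and Proposition \ref{prop:up}.
\end{proof}

\subsection{The last wall}

From now on $w=(r,c,d)$ is ordinary and $r\geq0$. Since $\chi(w,w)<0$, the chords of its pencil are nested and lie to the left of $w$. Exactly one line $L^3$ of the pencil has width $3$. Let its chord be $(\xi-3,\xi)$. Then
\[w=r\left(1,\xi,\tfrac12(\xi^2-1)\right)+k\left(0,1,\xi-\tfrac32\right),\qquad k=c-\xi r>0 .\]
For an exceptional bundle $E$, put $t=\mu_E-\xi$. The points $e$ and $e(-3)$ are at signed heights $\frac12h_E(-t)$ and $\frac12h_E(t)$ above $L^3$. Riemann--Roch gives
\begin{equation}\label{eq:chi}
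\chi(E,w)=\tfrac12r_E\,\bigl(r\,h_E(t)-2kt\bigr).
\end{equation}
Consequently
\begin{equation}\label{eq:sign}
\begin{aligned}
&\chi(E,w)>0&&\text{if }t<0;\\
&\chi(E,w)<0&&\text{if }t\geq x_E\text{, and }t\leq1\text{ or }\mu_E\leq\mu(w).
\end{aligned}
\end{equation}
In the last case use $k\geq rt$ and $h_E(t)<2t^2$.

\begin{lemma}[cf.\ {\cite[Theorem 3.1]{CHW}}]\label{lem:Ew}
There is a unique exceptional bundle $E_w$ with $\xi\in I_{E_w}$.
\end{lemma}
\begin{proof}
Uniqueness follows from (E1). Suppose that $\xi$ lies in no $I_E$. For each $n$, it lies between the slopes of two bundles with consecutive indices $p/2^n,(p+1)/2^n$. Let $E$ be the one of larger rank and $E'$ the other. By (E2), $r_E\to\infty$ with $n$. Put $\delta=|\mu_E-\mu_{E'}|\leq1$. The orthogonality in (E2) reads $h_{E'}(\delta)=-r_E^{-2}$. The derivative of $h_{E'}$ is at most $-1$ on $[0,1]$, so $\delta-x_{E'}\leq r_E^{-2}$. As $\xi\notin I_E\cup I_{E'}$, we get
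\[x_E\leq|t|\leq r_E^{-2}.\]
By (\ref{eq:chi}), $\chi(E,w)=O(1/r_E)$. By (\ref{eq:sign}) it is a non-zero integer, which is impossible for large $n$.
\end{proof}

\begin{defn}[{\cite[Definition 3.11]{LZ}}]\label{def:last}
Let $E=E_w$. The last wall $\lw$ is:
\begin{enumerate}
\item the line through $w$ and $e$, if $\chi(E,w)>0$;
\item the line through $w$ and $e(-3)$, if $\chi(E,w)<0$;
\item the line $E^\perp$, if $\chi(E,w)=0$.
\end{enumerate}
\end{defn}

In Case 1 we have $\mu_E<\mu(w)$, because $w\notin W_E$. Since $|t|<x_E$, the line $L^3$ covers $E$ and passes below $e$ and $e(-3)$. So $\lw$ has width greater than $3$ in Cases 1 and 2. The line $E^\perp$ also passes below $e$ and $e(-3)$, and we obtain:
\begin{itemize}
\item[$(*)$] A line of the pencil that is above $\lw$ and has width at most $3$ occurs only in Case 3. It covers $E_w$ and passes below $e_w$ and $e_w(-3)$.
\end{itemize}

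\begin{lemma}\label{lem:only}
Let $L$ be a line of the pencil with $\omega>3$. If $\chi(\eps,w)\geq0$, then $\eps=e_w$. If $\chi(w,\eps')\geq0$, then $\eps'=-e_w(-3)$.
\end{lemma}
\begin{proof}
To the left of $w$ the line $L$ is above $L^3$, so its point over $\xi-\frac32$ lies in $U$. If $\eps=e$, then $\xi-\frac32<\mu_E<\beta<\mu(w)$ and $h_E(-t)>0$. Hence $t>-x_E$, and (\ref{eq:sign}) gives $t<x_E$. If $\eps'=-e(-3)$, then $t<\frac32$ and $h_E(t)>0$, so $t<x_E$. Here $\chi(E,w)=-\chi(w,\eps')\leq0$, so (\ref{eq:sign}) gives $t\geq0$.
\end{proof}

\begin{cor}\label{cor:key}
Let $L$ be above $\lw$, and let $w=a+b$ with $a,b$ effective. If $\omega>3$, then $w$ is good. If $\omega\leq3$, then $a$ and $b$ are proportional to $w$. In both cases $\chi(a,b)<0$.
\end{cor}
\begin{proof}
If $\omega>3$ and $w$ is not good, then $L=\lw$ by Lemma \ref{lem:only}. So Proposition \ref{prop:key} applies. If $\omega\leq3$, then $(*)$ and Lemma \ref{lem:window} put every effective class on $L\cap E_w^\perp=\{w\}$, and $\chi(w,w)<0$.
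\end{proof}

\begin{theorem}\label{thm:last}
Let $L$ be in the pencil of $w$. Then $\MM^s_L(w)\neq\emptyset$ if and only if $L$ is above $\lw$, and $\MM_L(w)\neq\emptyset$ if and only if $L$ is equal to or above $\lw$.
\end{theorem}
\begin{proof}
On high lines there are stable objects by (E3). Above $\lw$, the stack $\MM^s_L$ is dense in $\MM_L$ by Corollaries \ref{cor:key} and \ref{cor:dim}. Since $\MM_{L_+}\subset\MM_L$ and $\MM^s_L\subset\MM^s_{L_-}$, stable objects persist across each of the finitely many walls above $\lw$, and semistable objects exist on $\lw$.

There is no stable object on $\lw$. In Cases 1 and 2, its Euler pairing with the stable object $E_w$ or $E_w(-3)[1]$ would contradict Corollary \ref{cor:dim}(1). In Case 3, Lemma \ref{lem:window} at $\sigma_{E_w}$ gives $\RHom(E_w,F)=0$ for every semistable $F$. So the ample class $\lambda_L$ is trivial and $M_L$ is finite, whereas a stable locus would have dimension $1-\chi(w,w)>0$. By Proposition \ref{prop:up}, there is no stable object below $\lw$ either.

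Finally, suppose that $L$ is below $\lw$ and $\MM_L\neq\emptyset$. If $\omega>3$, then $L$ covers $E_w$, and Lemma \ref{lem:window} contradicts the sign of $\chi(E_w,w)$. So $\omega\leq3$. Consider an effective decomposition $w=a+b$ with $\langle w,a\rangle>0$, that is, $x(a)y(b)>y(a)x(b)$. As $x(w),y(w)>0$, Lemma \ref{lem:form} forces $x(a),y(b)>0$, and (\ref{eq:form}) gives $\chi(a,b)\leq-x(a)y(b)<0$. Hence $\MM_{L_+}$ is dense in $\MM_L$. For irrational $L_+$, the stable factors of its objects are proportional to $w$. They have the same last wall as $w$, which contradicts the previous paragraph.
\end{proof}

\subsection{Wall-crossing as the minimal model program}

\begin{lemma}\label{lem:sections}
Let $L$ be a rational line above $\lw$, or let $L=\lw$ in Case 1 or 2 with $w\notin C_{LP}$. Then $\MM_L\setminus\MM_{L_+}$ has codimension at least $2$. Let $L'$ be a rational line through $w$ below $L$. For large divisible $n$, restriction gives isomorphisms
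\[\Gamma(\MM_{L_+},\lambda_{L'}^n)\cong\Gamma(\MM_L,\lambda_{L'}^n)\cong\Gamma(\MM_{L_-},\lambda_{L'}^n),\]
and these sections vanish on $\MM_L\setminus\MM_{L_-}$.
\end{lemma}
\begin{proof}
We need $\chi(a,b)\leq-2$ for each effective decomposition $w=a+b$ with $\langle b,a\rangle>0$. Above $\lw$, Corollary \ref{cor:key} gives $\chi(a,b)\leq\chi(b,a)-3\leq-4$.

Let $L=\lw$ and $E=E_w$. In Case 1 we have $\chi(w,v)<0$ for every stable class $v$. For ordinary $v$ this follows from (\ref{eq:form}), and for $\eps'$ from Lemma \ref{lem:only}. For $\eps=e$ it says $\chi(E(3),w)<0$. This holds because $w$ is below $C_{LP}$ if $\mu(w)<\mu_E+3$, and by (\ref{eq:sign}) otherwise. In Case 2 we likewise have $\chi(v,w)<0$ for every stable class $v$, using (\ref{eq:sign}) for $\eps'=-e(-3)$. In both cases (\ref{eq:RR}) gives $\chi(a,w)<0$ and $\chi(w,b)<0$. If $\chi(a,b)\geq-1$, it follows that $\chi(a,a),\chi(b,b)\leq0$. Then $\chi(b,a)\leq0$ by (\ref{eq:form}), so $\chi(a,b)\leq-3$, a contradiction.

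The first isomorphism follows since $\MM_L$ is smooth. Modulo $\lambda_L$, which comes from $M_L$, the class $\lambda_{L'}$ is a positive multiple of $\lambda_{L_-}$. So $\MM_{L_-}$ is the semistable locus of $\lambda_{L'}$ relative to the affine morphism $X\to M_L$, and $M_{L_-}$ is the relative $\mathrm{Proj}$ of the finitely generated algebra of semi-invariants. This gives the second isomorphism and the vanishing.
\end{proof}

\begin{prop}\label{prop:actual}
A line $L$ above $\lw$ is an actual wall if and only if $w$ is a sum of two non-proportional effective classes. In that case $\pi_+$ contracts a curve. Otherwise $\MM_{L_+}=\MM_L=\MM_{L_-}$.
\end{prop}
\begin{proof}
Without such a decomposition the three stacks agree by (M2). Suppose that $A\oplus B\in\MM_L$, with $A$ and $B$ of non-proportional classes. Since $\MM_{L_+}$ is dense in $\MM_L$ and $M_{L_+}$ is projective, $\pi_+$ is surjective. So some $F\in\MM_{L_+}$ has the same stable factors as $A\oplus B$. It has a subobject in $\PP_L$ with $\langle w,a\rangle\neq0$, so $F\notin\MM_{L_-}$ by (M2). By Lemma \ref{lem:sections}, $\lambda_{L_-}$ is not ample on $M_{L_+}$, however close $L_-$ is to $L$. Hence $\pi_+^*\lambda_L$ is not ample, and $\pi_+$ is not finite.
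\end{proof}

Let $w$ be primitive, with Gieseker moduli space $M$. If $M$ has Picard rank $1$, there is no actual wall, since a birational morphism from $M$ to a projective variety contracts no curve. If the rank is $2$, then (M3) shows that $L\mapsto\lambda_L$ identifies the non-vertical lines through $w$ with the rays in an open half of $N^1(M)$. This half is the \emph{primitive side}.

\begin{theorem}\label{thm:mmp}
Let $w$ be primitive and let $M$ have Picard rank $2$.
\begin{enumerate}
\item For rational $L$ above $\lw$, we have $\mathrm{Proj}\bigoplus_n\Gamma(M,\lambda_L^n)=M_L$. The stable base locus of $\lambda_L$ consists of the sheaves that are not in $\PP_L$.
\item On the primitive side, $\lw$ gives the edge of the effective cone, and the actual walls give exactly the walls between Mori chambers.
\item Crossing an actual wall downwards is a flip or a divisorial contraction of smooth varieties. On $\lw$, the morphism $\pi_+$ has fibres of positive dimension.
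\end{enumerate}
\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:sections} at each wall above $L$, and its codimension bound at $L$. This gives $\Gamma(M,\lambda_L^n)=\Gamma(M_L,\lambda_L^n)$ for large divisible $n$, and shows that these sections vanish at each sheaf destabilized above $L$. As $\lambda_L$ is ample on $M_L$, part 1 follows. By Proposition \ref{prop:actual}, the model $M\dashrightarrow M_L$ changes exactly at the actual walls.

Let $M'$ be the model just above $\lw$. For $L'$ equal to or below $\lw$, we have $\Gamma(M,\lambda_{L'}^n)=\Gamma(M',\lambda_{L'}^n)$ in the same way. If $L'$ is below $\lw$, this space is zero. In Cases 1 and 2 this follows from Lemma \ref{lem:sections} and Theorem \ref{thm:last}. In Case 3, $\lambda_{\lw}$ is trivial on $M'$, so $\lambda_{L'}$ is anti-ample. Thus $\lambda_{\lw}$ spans the edge of the effective cone. It is not big on $M'$, so $M'\to M_{\lw}$ is not generically finite.

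On an actual wall $L$, both $\pi_\pm$ are birational. By the proof of Proposition \ref{prop:up}, $\pi_-$ is an isomorphism outside codimension $3$. For $L'$ below $L$, the class $\lambda_{L'}$ is $\pi_+$-anti-ample and $\pi_-$-ample. So if $\pi_+$ is small, $\pi_-$ is its flip. If $\pi_+$ contracts a divisor, then $M_{L_-}$ has Picard rank $1$. Then $\pi_-$ is finite, and it is an isomorphism because $M_L$ is normal.
\end{proof}

\subsection{The criterion for actual walls}

We drop the assumption that $w$ is primitive. Fix $\sigma=(s,q)\in U$ to the left of $w$ and above $\lw$, and let $L$ be the line through $\sigma$ and $w$. It remains to put Proposition \ref{prop:actual} in numerical form.

\begin{defn}[cf.\ {\cite[Definition 3.15]{LZ}}]\label{def:tr}
Let $e$ be above $L$ and to the left of $w$. The triangle $\TR_{wE}$ is cut out by $E^\perp$, $E(3)^\perp$ and the line $L_{we}$ through $w$ and $e$. It consists of the points $p$ below $L_{we}$, regarded as classes of rank $1$, such that
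\[\chi(p,E)\leq0<\chi(E,p)\ \text{ if }\mu_E>s,\qquad\chi(E,p)\leq0<\chi(p,E)\ \text{ if }\mu_E<s.\]
\end{defn}

\begin{theorem}\label{thm:actual}
The line $L$ is an actual wall if and only if $w=v+u$ with classes $v,u$ on $L$ such that:
\begin{itemize}
\item $r(v)>0$, $s<\mu(v)<\mu(w)$ and $c(u)-s\,r(u)>0$;
\item each of $v,u$ is ordinary or semi-exceptional, and neither lies in any $\TR_{wE}$.
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{Necessity.} By Proposition \ref{prop:actual} and Corollary \ref{cor:key}, we have $\omega>3$, the class $w$ is good, and $w$ is a sum of two non-proportional effective classes. We first arrange that both are ordinary or semi-exceptional. This already holds if both are good.

Suppose that an effective class $a$ has $\chi(\eps,a)>0$. The simple object of class $\eps$ then embeds in any object of class $a$, so $a-\eps$ is effective or zero. Likewise $\chi(a,\eps')>0$ makes $a-\eps'$ effective or zero. So if a summand is not good, then $w-\eps$ or $w-\eps'$ is effective. If one of these two classes is good, pair it with $\eps$ or $\eps'$. If neither is, the same observation shows that $z=w-\eps-\eps'$ is effective or zero, and
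\[\chi(z,\eps')=\chi(w-\eps,\eps')-1\geq0,\qquad\chi(\eps,z)=\chi(\eps,w-\eps')-1\geq0 .\]
If $z=0$, take $\eps$ and $\eps'$. Otherwise write $z=p\eps+p'\eps'$ with real $p,p'\geq0$, and put $N=-\chi(\eps,\eps')$. Then $N\geq1$ since $w$ is good, and the inequalities read $p'\geq Np$ and $p\geq Np'$. So $N=1$, $p=p'$ and $\chi(\eps,w)=\chi(w,\eps')=0$. By Lemma \ref{lem:only}, $\eps=e$ and $\eps'=-e(-3)$ for $E=E_w$. In particular $r(w)=r(z)=0$, and $L$ has slope $\mu_E-\frac32$. Since $\chi(\mathcal O,z)=\mu_E\,c(z)$ is an integer, $c(z)=jr_E$ for an integer $j\geq1$. Then $\Delta(e+z)=\Delta(e)+\frac12j(j+3)>1$, so $e+z$ is ordinary. We take $e+z$ and $\eps'$.

Name the two summands so that $\langle v,w\rangle>0$. The first condition then holds. Suppose that a summand $g$ lies in $\TR_{wE}$. We treat $\mu_E>s$; the other case is dual. Then $r(g)>0$, $\mu(g)>\mu_E$ and $\chi(E,g)>0$. The line $L'$ through $g$ and $e$ is higher than $L$ in the pencil of $g$. By Lemma \ref{lem:exc} and Theorem \ref{thm:last}, the stable objects of $\PP_{L'}$ include $E$ and an object of class proportional to $g$. This contradicts Corollary \ref{cor:dim}(1).

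\textbf{Sufficiency.} By Proposition \ref{prop:actual}, it suffices to show that $v$ and $u$ are effective. Let $E$ be any exceptional bundle covered by $L$. We claim:
\begin{itemize}
\item[(a)] If $L$ passes below $e$, then $\chi(E,v)\leq0$, $\chi(E,w)<0$ and $\chi(E,u)<0$.
\item[(b)] If $L$ passes below $e(-3)$, then $\chi(E,v)\geq0$ and $\chi(E,u)\geq0$.
\end{itemize}
Move $\sigma$ along $L\cap U$ so that $s=\mu_E-\frac32$, and let $m$ be the slope of $L$. A class on $L$ equals $r\,(1,s,q)+(c-sr)(0,1,m)$, and $\chi(E,(1,s,q))>0$. Therefore
\begin{equation}\label{eq:mono}
\chi(E,-)/(c-sr)\ \text{ decreases strictly along }v,\ w,\ u.
\end{equation}

For (a), suppose $\chi(E,v)>0$. The point $v$ is ordinary or exceptional, so it is not in $W_E$, and it is not $e$. Hence $\mu(v)>\mu_E$. If $\mu(v)<\mu_E+3$, then $\chi(v,E)\leq0$ because $v\notin W_{E(3)}$. Further to the right, all of $L$ is below $E(3)^\perp$, since passing above $\sigma_E$ and below $e$ forces $m<\mu_E-\frac12$. In either case $v\in\TR_{wE}$, which is excluded. So $\chi(E,v)\leq0$, and (\ref{eq:mono}) gives the rest of (a).

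For (b), Lemma \ref{lem:window} gives $\chi(E,w)\geq0$, so $\chi(E,v)>0$ by (\ref{eq:mono}). If $r(u)<0$, the dual of the previous argument shows that $\chi(E,u)<0$ would put $u$ in $\TR_{wE(-3)}$. Let $r(u)\geq0$. By (a), $L$ does not pass below $e$, so $m$ exceeds the slope $\mu_E-\frac32$ of the line through $e(-3)$ and $e$. Then $\chi(E,(0,1,m))>0$, and hence $\chi(E,u)>0$.

By $(*)$ and (a), we have $\omega>3$. So a semi-exceptional summand is effective by Lemma \ref{lem:exc}. Let $g$ be an ordinary summand with $r(g)\geq0$. Then $L$ covers $E_g$, and (a) and (b) for $E_g$ say that $L$ is not below the last wall of $g$. So $g$ is effective by Theorem \ref{thm:last}. Duality exchanges the inequalities for $g$ in (a) and (b), so the same holds when $r(g)<0$.
\end{proof}

\begin{rem}
The statement makes the conventions of \cite{LZ} explicit. Multiples of exceptional classes are allowed, as in the proof there. The class $w-v$ must have $\operatorname{Im}Z_\sigma>0$, and only triangles whose point $e$ is not below $L$ are relevant, as in \cite[Corollary 3.18, Section 4.3]{LZ}.

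In \cite[Remark 3.17]{LZ} the edge on $L_{we}$ is counted as part of the triangle, which matters only when $e\in L$. For $r(w)>0$ this gives the same criterion. Indeed, the summands found above are then good or semi-exceptional, so the necessity argument also works with $L'=L$. In rank zero the edge has to be omitted. For $w=(0,4,-6)$, the line through $\mathcal O$ and $\mathcal O(-3)$ is an actual wall, but every decomposition as in the theorem has a summand on such an edge.
\end{rem}

\end{document}
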